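\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sech}{\operatorname{sech}}
\title{Stability and rigidity of topological 1-soliton solutions to some conformable fractional partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topological solutions to two conformable fractional PDEs are studied without an ansatz. For the modified equal-width equation, kinks occur only when the dispersion relation has real poles. The Cauchy problem is nevertheless shown to be globally well-posed for all finite energy data in the topological class of the kink, and the kink is shown to be orbitally stable. For the potential Kadomtsev--Petviashvili equation with the KP-II sign, every two-dimensional traveling front that is rapidly localized near a line and has the orientation of the $\tanh$ soliton is proved to be that soliton. No smallness or transverse periodicity is assumed. It follows that the good Boussinesq equation has no smooth, rapidly decaying breathers of any size. The results hold for all orders $0<\alpha\le1$, including the classical case.
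\end{abstract}

\noindent\textbf{\textit{AMS2020:}} 35C07; 35B35; 35B53; 35Q53; 26A24.

\section{Introduction}
The conformable derivative \cite{khalil} is widely used to build evolution equations of non-integer order, and many explicit solutions of these equations have been found by prescribing the shape of the wave \cite{koyunlu,koyunlu2,islam}. In particular, Koyunlu \cite{koyunlu} obtained hyperbolic tangent solutions of the fractional modified equal-width (fmEW), Klein--Gordon (fKG) and potential Kadomtsev--Petviashvili (fpKP) equations.

An ansatz does not tell whether other topological solutions exist, or whether the one it produces survives a perturbation. A change of time turns the conformable derivative into the ordinary one \cite{anderson}, so these questions must be measured against what is known for the classical equations.

For the Klein--Gordon kink, orbital stability \cite{hpw} and asymptotic stability under odd perturbations \cite{kmm} are known, and nothing is added here. For equations of equal-width or BBM type, the usual Cauchy theory (see \cite{kimkwak}) inverts the operator $1-\partial_x^2$. The kinks of \cite{koyunlu} require $1+\partial_x^2$, which has no bounded inverse, and I know of no earlier well-posedness or stability result for them.

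For KP-II, the nonexistence of fully localized waves \cite{dbs,dbm}, the stability of line solitons under small perturbations \cite{mt,mizumachi,pompili}, and their characterization by differential equations imposed on a phase function \cite{alegria} are the closest results. Traveling waves of KP-II also solve the good Boussinesq equation, for which small breathers were excluded in \cite{mpp} and the dynamics near solitons was studied in \cite{maulen,bae}.

This study proves two results, which to my knowledge are new even for $\alpha=1$.
\begin{itemize}
\item Every $H^1$ perturbation of an fmEW kink, however large, generates a unique global topological solution. Small perturbations stay close to the translates of the kink for all time (Theorem \ref{t1}).
\item Let a traveling front of the fpKP equation with the KP-II sign depend arbitrarily on the transverse variable, while remaining rapidly localized near a line. If it has the orientation of the $\tanh$ soliton, then it is that soliton (Theorem \ref{t2}). This is false for the KP-I sign.
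\end{itemize}
The next two sections fix the setting. Each equation is then treated in its own section, which ends with the result in the original variables.

\section{Conformable Derivative}
For $0<\alpha\le1$ and $t>0$, the conformable derivative of a differentiable function is $D_t^\alpha u=t^{1-\alpha}u_t$ \cite{khalil}. Thus
\begin{equation}\label{clock}
D_t^\alpha=\partial_s,\qquad s=\frac{t^\alpha}{\alpha},\qquad ds=t^{\alpha-1}dt,
\end{equation}
see \cite{anderson}. A function is called a solution of a conformable equation if, as a function of $s$, it solves the corresponding classical equation in the sense of distributions.

\section{The Frame of the Method}
For the fmEW equation, the singular frequencies are controlled by a local smoothing estimate and a contraction in mixed space-time norms, in the manner of Kenig, Ponce and Vega \cite{kpv}. The additional ingredients are a cancellation in the quadratic term and an energy law with nonnegative flux. Stability then follows from the classical energy argument for kinks \cite{hpw}.

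For the fpKP equation, the tools are the Lax pair of the Boussinesq equation \cite{zakharov}, its Jost solutions \cite{dtt}, and the Darboux transformation \cite{matveev}, which was used near the line soliton in \cite{mt,pompili}. One member of the Lax pair is a heat operator, so the maximum principle can take the place of a smallness assumption.

Let $\B$ be the set of smooth real functions of $(x,y)\in\R^2$ that are bounded together with all their derivatives. Let $\Sc$ consist of those $f\in\B$ for which every derivative, including $f$, is $O(|x|^{-n})$ for every $n$, uniformly in $y$. Given a sequence $y_n$, the translates $f(x,y+y_n)$ of finitely many elements of $\B$ have a subsequence converging in $C^\infty_{\rm loc}$. The limits obey the same equations and the same $y$-independent bounds. This step is called \emph{passing to translates}.

\begin{lemma}\label{pos}
Let $f,w\in\B$, $b\in\R$, $f\ge0$ and $f_y=f_{xx}+bf_x+wf$. If $f$ has a positive infimum on one half-plane $\{x\le R\}$, then it has a positive infimum on every such half-plane.
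\end{lemma}
\begin{proof}
Otherwise, passing to translates gives a nonnegative solution that vanishes at a point and is positive for $x\le R$. This contradicts the strong maximum principle.
\end{proof}

\section{Stability of Topological 1-Soliton Solutions to the fmEW Equation}
The fmEW equation is
\begin{equation}\label{ew}
D_t^\alpha u+pu^2u_x+qD_t^\alpha u_{xx}=0,\qquad p\ne0.
\end{equation}
(The nonlinear term is printed as $puu_x$ in \cite{koyunlu}, but the computations there use $pu^2u_x$.) The kinks of \cite{koyunlu} are real only for $q>0$. They are
\begin{equation}\label{kink}
u=K\Big(x-\frac{pA^2}{3}s\Big),\qquad K(x)=A\tanh\frac{x}{\sqrt{2q}},\qquad A\neq0 .
\end{equation}
Replacing $u$ by $Au(x/\sqrt q,\tau)$, with $\tau=pA^2s/(3\sqrt q)$, gives
\begin{equation}\label{new}
(1+\partial_x^2)u_\tau+(u^3)_x=0 .
\end{equation}
The kink becomes $H(x-\tau)$, where $H(x)=\tanh(x/\sqrt2)$ and $H''=H^3-H$. Put
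\[
X=H+H^1(\R),\qquad E(u)=\int e\,dx,\qquad e=\tfrac12u_x^2+\tfrac14(1-u^2)^2 .
\]
The symmetry $u\mapsto-u(-x,-\tau)$ preserves $X$, so it suffices to treat $\tau\ge0$.

Fix a real function $\varphi$ with $\varphi(\pm\infty)=\pm1$ such that $\varphi'$ is a Schwartz function with Fourier support in $[-\frac1{10},\frac1{10}]$. Then $X=\varphi+H^1$, and $v=u-\varphi$ has to solve
\begin{equation}\label{veq}
(1+\partial_x^2)v_\tau+3v_x=-N(v)_x,\qquad N(v)=\varphi^3+3(\varphi^2-1)v+3\varphi v^2+v^3 .
\end{equation}
Let $\Pi$ be a Fourier multiplier whose symbol is smooth, real and even, equals $1$ near $\xi=\pm1$, and is supported in $\big||\xi|-1\big|\le\frac1{10}$. For $0<T\le1$, let $Y$ be the Banach space of those $v\in C([0,T];H^1)$ for which
\[
\|v\|_Y=\|v\|_{L^\infty_\tau H^1_x}+\|v_\tau\|_{L^\infty_xL^2_\tau}+\|(1-\Pi)v_\tau\|_{L^2_xL^2_\tau}<\infty .
\]
The constants in the next two lemmas do not depend on $T$.

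\begin{lemma}\label{lin}
Let $v_0\in H^1$, $g\in C([0,T];L^2)$ and $\Pi g\in L^1_xL^2_\tau$. The problem
\[
(1+\partial_x^2)v_\tau+3v_x=g,\qquad v(0)=v_0,
\]
has exactly one solution in $C([0,T];H^1)$. It satisfies $v_\tau,v_{x\tau}\in C_0(\R_x;L^2_\tau)$ and
\begin{equation}\label{linest}
\|v\|_Y\le C\big(\|v_0\|_{H^1}+T^{1/2}\|g\|_{L^\infty_\tau L^2_x}+\|\Pi g\|_{L^1_xL^2_\tau}\big).
\end{equation}
\end{lemma}
\begin{proof}
The Fourier transform of the difference of two solutions vanishes for almost every $\xi\neq\pm1$, which gives uniqueness. Let $S(\tau)$ be the unitary group with symbol $\exp(-3i\tau\xi/(1-\xi^2))$. The solution is built as $v^\flat+v^\sharp$, with data $(1-\Pi)(v_0,g)$ and $\Pi(v_0,g)$ respectively.

On the support of the symbol of $1-\Pi$ one has $|1-\xi^2|\ge c(1+\xi^2)$. Duhamel's formula and the equation therefore give
\[
\|v^\flat\|_{L^\infty_\tau H^1_x}+\|v^\flat_\tau\|_{L^2_\tau H^2_x}\le C\big(\|v_0\|_{H^1}+T^{1/2}\|g\|_{L^\infty_\tau L^2_x}\big).
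\]
This suffices for $v^\flat$, since $L^2_\tau H^1_x\subset C_0(\R_x;L^2_\tau)$.

For $v^\sharp$, let $\Pi'$ be a smooth even real multiplier supported in $\Omega=\{\frac12<|\xi|<2\}$ with $\Pi'\Pi=\Pi$. Approximate $\Pi g$ in $L^1_xL^2_\tau$ by functions $f\in\Pi'C_c^\infty(\R\times(0,T))$. Approximate $\Pi v_0$ in $H^1$ by functions $h_0$ with $\hat h_0\in C_c^\infty(\Omega\setminus\{\pm1\})$. With $G=(3\partial_x)^{-1}f$, the solution for these data is
\[
h=S(\tau)h_0+G(\tau)-\int_0^\tau S(\tau')G_\tau(\tau-\tau')\,d\tau' ,
\]
and it lies in $C^1([0,T];H^n)$ for every $n$. Multiplying its equation by $2h_{x\tau}$ gives
\[
\partial_x(h_\tau^2+h_{x\tau}^2)+3\partial_\tau(h_x^2)=2fh_{x\tau}.
\]
Integrate over $(-\infty,x)\times(0,\tau)$ and bound the right side by $2\|f\|_{L^1_xL^2_\tau}\|h_{x\tau}\|_{L^\infty_xL^2_\tau}$. Since $\hat h$ is supported in $\Omega$, this yields
\[
\|h\|_{L^\infty_\tau H^1_x}+\|h_\tau\|_{L^\infty_xL^2_\tau}+\|h_{x\tau}\|_{L^\infty_xL^2_\tau}\le C\big(\|h_0\|_{H^1}+\|f\|_{L^1_xL^2_\tau}\big).
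\]
By linearity the approximations converge in these norms to a solution $v^\sharp$, and $v^\sharp_\tau,v^\sharp_{x\tau}\in C_0(\R_x;L^2_\tau)$. The last term of the $Y$ norm is bounded by means of
\begin{equation}\label{reg}
(1-\Pi)v_\tau=(1+\partial_x^2)^{-1}(1-\Pi)(g-3v_x).
\end{equation}
\end{proof}

\begin{lemma}\label{nonlin}
$N(0)_x$ is a Schwartz function with $\Pi N(0)_x=0$. For $v,v'\in Y$, the function $d=N(v)_x-N(v')_x$ satisfies
\[
T^{1/2}\|d\|_{L^\infty_\tau L^2_x}+\|\Pi d\|_{L^1_xL^2_\tau}\le CT^{1/2}\big(1+\|v\|_Y+\|v'\|_Y\big)^2\|v-v'\|_Y .
\]
\end{lemma}
\begin{proof}
The Fourier support of $\varphi^3$ lies in $[-\frac3{10},\frac3{10}]$, which gives the first statement. The $L^\infty_\tau L^2_x$ bound holds because $H^1$ is an algebra.

Three estimates hold for $v\in Y$:
\begin{equation}\label{three}
\|v\|_{L^2_xL^2_\tau}\le T^{1/2}\|v\|_Y,\qquad \|(1-\Pi)v\|_{L^2_xL^\infty_\tau}\le C\|v\|_Y,\qquad \|v\|_{L^4_xL^\infty_\tau}\le C\|v\|_Y .
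\end{equation}
The first is immediate, and the second follows by integrating $(1-\Pi)v_\tau$ in time. The third follows by taking the $L^2_x$ norm of
\[
\sup_\tau v^2\le v(x,0)^2+2\|v(x,\cdot)\|_{L^2_\tau}\|v_\tau(x,\cdot)\|_{L^2_\tau}.
\]
The operator $\Pi\partial_x$ has an integrable kernel, so it is bounded on $L^1_xL^2_\tau$. The linear term of $N$ is then controlled because $\varphi^2-1\in L^1$. For the cubic term,
\[
\|v_1v_2v_3\|_{L^1_xL^2_\tau}\le\|v_1\|_{L^2_xL^2_\tau}\|v_2\|_{L^4_xL^\infty_\tau}\|v_3\|_{L^4_xL^\infty_\tau}.
\]
For the quadratic term, write
\[
v_1v_2=(\Pi v_1)(\Pi v_2)+v_2\,(1-\Pi)v_1+(\Pi v_1)\,(1-\Pi)v_2 .
\]
The Fourier support of $\varphi(\Pi v_1)(\Pi v_2)$ lies within $\frac3{10}$ of $\{0,\pm2\}$, so $\Pi$ annihilates this product. The other two products are bounded in $L^1_xL^2_\tau$ by the first two estimates in \eqref{three}. Each bound contains the factor $T^{1/2}$.
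\end{proof}

\begin{proposition}\label{global}
For every $u_0\in X$, equation \eqref{new} has exactly one solution $u\in C([0,\infty);X)$ with $u(0)=u_0$ and $u_\tau\in L^\infty_xL^2_\tau(0,T)$ for all $T$. On bounded time intervals it depends Lipschitz continuously on $u_0$ in bounded subsets of $X$. Moreover $E(u(\tau))=E(u_0)$, and
\begin{equation}\label{smooth}
\sup_x\int_0^\infty\Big(\tfrac12u_\tau^2+\tfrac14(1-u^2)^2\Big)d\tau\le E(u_0).
\end{equation}
\end{proposition}
\begin{proof}
Send $v\in Y$ to the solution given by Lemma \ref{lin} for $g=-N(v)_x$. By Lemma \ref{nonlin}, this map is a contraction on a ball of $Y$ when $T$ is small in terms of $\|v_0\|_{H^1}$. This gives a local solution with Lipschitz dependence on the data. By \eqref{reg}, any solution in the stated class has $u-\varphi\in Y$. The same estimates on consecutive short intervals therefore give uniqueness.

By Lemma \ref{lin} and the equation, $u_\tau\in L^2_\tau H^2_{\rm loc}$, which justifies the following computations. Put $\Xi=u_{x\tau}+u^3-u$. Equation \eqref{new} says that $\Xi_x=-u_\tau-u_x$. Hence
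\begin{equation}\label{flux}
e_\tau+F_x=0,\qquad F=\tfrac12u_\tau^2+\tfrac12\Xi^2+\tfrac14(1-u^2)^2\ge0 .
\end{equation}
As $x\to\pm\infty$, one has $u\to\pm1$ uniformly on $[0,T]$ and $u_\tau,u_{x\tau}\to0$ in $L^2_\tau$. So $\int_0^TF\,d\tau\to0$. Integrating \eqref{flux} over $\R$ proves that $E$ is conserved. Integrating it over $(-\infty,x)$ proves \eqref{smooth} on the interval of existence.

The energy bounds $\|u_x\|_{L^2}$. It also bounds $\|u\|_{L^\infty}$, because $|1-u^2||u_x|\le\sqrt2\,e$. To control $\|v\|_{L^2}$, multiply \eqref{new} by $v$:
\[
\tfrac12\partial_\tau(v^2-v_x^2)+\partial_x\big(vv_{x\tau}+\tfrac34u^4-\varphi u^3\big)=-\varphi'u^3 .
\]
The time integral of the flux has the same limit at $x=\pm\infty$, and $\varphi'\in L^1$. Thus $\|v(\tau)\|_{H^1}^2\le C(1+\tau)$, with $C$ depending only on a bound for $\|v_0\|_{H^1}$. The local construction can therefore be repeated for all time.
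\end{proof}

\begin{proposition}\label{stab}
If $\delta=\|u_0-H\|_{H^1}$ is small enough, there is a $C^1$ function $\rho$ such that
\[
\|u(\tau)-H(\cdot-\rho(\tau))\|_{H^1}+|\rho'(\tau)-1|\le C\delta\qquad\text{for all }\tau\ge0 .
\]
\end{proposition}
\begin{proof}
Put $\Lambda=(1+\partial_x^2)H'=3H^2H'$ and $n=\int\Lambda H'\,dx>0$. Let
\[
\eta=u(\cdot+\rho,\tau)-H,\qquad I(\rho,\tau)=\int\eta\Lambda\,dx .
\]
Testing \eqref{new} against $H'(\cdot-\rho)$ shows that $I$ is $C^1$. For small $\eta$,
\[
I_\rho=\int(H+\eta)_x\Lambda\,dx=n+O(\|\eta\|_{H^1}),\qquad I_\tau=\int(H+\eta)^3H''dx=-n+O(\|\eta\|_{H^1}).
\]
As long as $\eta$ stays small, the implicit function theorem gives $\rho(\tau)$ with $I=0$ and $\rho'=1+O(\|\eta\|_{H^1})$. At the initial time, $\|\eta(0)\|_{H^1}\le C\delta$.

The operator $\mathcal L=-\partial_x^2-1+3H^2$ has essential spectrum $[2,\infty)$ and the positive null function $H'$. So it is nonnegative, and it is $H^1$-coercive on the orthogonal complement of $H'$. Since $n\ne0$, it is also coercive on $\{\int\eta\Lambda\,dx=0\}$. Conservation of energy now gives
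\[
C\delta^2\ge E(H+\eta)-E(H)=\tfrac12\langle\mathcal L\eta,\eta\rangle+\int\big(H\eta^3+\tfrac14\eta^4\big)dx\ge c\|\eta\|_{H^1}^2-C\|\eta\|_{H^1}^3 .
\]
By continuity, $\|\eta(\tau)\|_{H^1}\le C\delta$ for all $\tau$.
\end{proof}

In the original variables, Propositions \ref{global} and \ref{stab} read as follows.

\begin{theorem}\label{t1}
Let $0<\alpha\le1$, $p\ne0$ and $q>0$, and let $K$ be as in \eqref{kink}. For every $u_0\in K+H^1$, equation \eqref{ew} has exactly one solution $u\in C([0,\infty);K+H^1)$ with $u(0)=u_0$ and
\[
\sup_x\int_0^T|D_t^\alpha u|^2\,t^{\alpha-1}dt<\infty\qquad\text{for all }T>0 .
\]
This quantity is bounded independently of $T$. The solution depends locally Lipschitz continuously on $u_0$, and it conserves $\int\big(\frac q2u_x^2+\frac1{4A^2}(A^2-u^2)^2\big)dx$.

There are $\delta_0,C>0$, depending only on $p,q,A$, such that if $\delta=\|u_0-K\|_{H^1}\le\delta_0$, then for some function $\rho$ and all $t>0$,
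\[
\|u(t)-K(\cdot-\rho(t))\|_{H^1}+\Big|D_t^\alpha\rho(t)-\frac{pA^2}3\Big|\le C\delta .
\]
\end{theorem}

\section{Rigidity of Topological 1-Soliton Solutions to the fpKP Equation}
The fpKP equation is
\begin{equation}\label{pkp}
D_t^\alpha u_x+pu_xu_{xx}+qu_{xxxx}+ru_{yy}=0,\qquad p\neq0 .
\end{equation}
Assume the KP-II sign, $qr>0$. The one-variable ansatz of \cite{koyunlu} is replaced by the general traveling wave
\begin{equation}\label{tw}
u=U(x+by-\nu s,\;y-\mu s),\qquad \text{with both first derivatives of $U$ in }\Sc .
\end{equation}
Here $b,\nu,\mu$ are arbitrary real numbers. As its first argument tends to $\pm\infty$, $U$ tends to constants $U_\pm$.

Write $U(\xi,\eta)=\frac{6q}p\Phi\big(\xi,\sqrt{3q/r}\,\eta\big)$, and denote the arguments of $\Phi$ again by $x,y$. Then $w=\Phi_x$ and $z=\Phi_y$ belong to $\Sc$ and solve
\begin{equation}\label{S}
w_{xxx}+6ww_x-cw_x+4\beta w_y+3z_y=0,\qquad z_x=w_y,
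\end{equation}
where $c=(\nu-rb^2)/q$ and $4\beta=\sqrt{3q/r}\,(2rb-\mu)/q$. The mass
\[
m=\int w\,dx=\frac p{6q}(U_+-U_-)
\]
does not depend on $y$. In what follows, a solution of \eqref{S} always means a pair $w,z\in\Sc$.

\begin{lemma}\label{mass}
If $m>0$, then $c>0$. If $c>0$ and $w\not\equiv0$, then $m>0$.
\end{lemma}
\begin{proof}
Multiplying \eqref{S} by $x$ and integrating gives
\[
cm=3\int w^2dx-\frac d{dy}\int x(4\beta w+3z)\,dx .
\]
The last integral is bounded in $y$. Hence $cm=3D$, where $D=\lim_{Y\to\infty}Y^{-1}\int_0^Y\!\int w^2dx\,dy\ge0$.

Suppose $D=0$. Then $\int_{y_n}^{y_n+1}\!\int w^2dx\,dy\to0$ along some sequence $y_n$. The uniform bounds and $z=\int_{-\infty}^xw_y$ show that $w(\cdot,y_n)$ and $z(\cdot,y_n)$ tend to $0$ in $L^1\cap H^1$. So $m=0$. This proves the first statement.

Now let $c>0$ and $m\le0$, so that $D=0$. By \eqref{S}, the quantity
\[
\int(3z^2+w_x^2+cw^2-2w^3)\,dx
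\]
is independent of $y$, and the sequence $y_n$ shows that it is zero. Therefore $w(\cdot,y)=0$ whenever $\|w(\cdot,y)\|_{L^\infty}<c/2$. The set of such $y$ is nonempty, open and closed. Thus $w\equiv0$.
\end{proof}

From now on $c=4\kappa^2$ with $\kappa>0$. With $\partial=\partial_x$, put
\[
\Hc=\partial_y-\partial^2-w,\qquad L=\partial^3+\beta(\partial^2+w)+\big(\tfrac32w-\kappa^2\big)\partial+\tfrac34(w_x+z).
\]
The commutator $[\Hc,L]$ is multiplication by one quarter of the left side of the first equation in \eqref{S}. So $\Hc$ and $L$ commute. Let
\[
P(k)=k^3+\beta k^2-\kappa^2k,
\]
and let $k_-<0<k_+$ be its nonzero roots.

\begin{lemma}\label{jost}
For $k\ge k_+$ there is $M_k\in\B$, with $\partial M_k\in\Sc$, such that $\psi=e^{kx+k^2y}M_k$ solves $L\psi=P(k)\psi$ and $\Hc\psi=0$. It tends to $1$ as $x\to-\infty$ and to a constant $a(k)$ as $x\to+\infty$. In the supremum norm, $M_k$ is continuous in $k$ and tends to $1$ as $k\to\infty$.
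\end{lemma}
\begin{proof}
Write $P(\lambda+k)-P(k)=\lambda Q_k(\lambda)$, where
\[
Q_k(\lambda)=(\lambda+k)^2+(k+\beta)(\lambda+k)+k^2+\beta k-\kappa^2 .
\]
For $k\ge k_+$ one has $k+\beta>0$ and $k^2+\beta k-\kappa^2\ge0$. So both roots of $Q_k$ have real part at most $-k$. The fundamental solution $\Gamma_k$ of $Q_k(\partial)$ supported in $x\ge0$ thus satisfies $|\Gamma_k(x)|\le xe^{-kx}$. Its primitive $G_k=\int_0^x\Gamma_k$ satisfies $|G_k|\le k^{-2}$.

The equation $L\psi=P(k)\psi$ reads
\begin{equation}\label{ode}
\partial Q_k(\partial)M=hM-\tfrac32(\partial+k)(wM),\qquad h=\tfrac34(w_x-z)-\beta w\in\Sc .
\end{equation}
A bounded solution of \eqref{ode} tends to $M_0$ at $-\infty$ exactly when
\[
M=M_0+G_k*(hM)-\tfrac32(\Gamma_k+kG_k)*(wM),
\]
with convolution in $x$. The kernel of this Volterra equation is bounded by $(k^{-1}+k^{-2})$ times an integrable function of the integration variable that does not depend on $y$ or $k$. It is therefore uniquely solvable. Let $M_k$ be the solution for $M_0=1$.

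The bound on the kernel gives $M_k\to1$. Continuity in $k$ follows from that of $\Gamma_k$ in $L^1\cap L^\infty$. Differentiating in $y$ gives Volterra equations with the same kernel and bounded sources. Differentiating in $x$ replaces $G_k$ and $\Gamma_k$ by exponentially decaying kernels. By induction, $M_k\in\B$ and $\partial M_k\in\Sc$.

Since $\Hc$ commutes with $L$, the bounded function $e^{-kx-k^2y}\Hc\psi$ also solves \eqref{ode}. It tends to $0$ at $-\infty$, so it vanishes. In other words,
\begin{equation}\label{heat}
\A M_k=0,\qquad \A=\partial_y-\partial^2-2k\partial-w .
\end{equation}
Letting $x\to+\infty$ in \eqref{heat} shows that the limit $a(k)$ does not depend on $y$.
\end{proof}

Call $\psi$ a \emph{bound state} if $\Hc\psi=0$, $L\psi=P(\kappa)\psi$ and
\begin{equation}\label{bs}
\psi=\frac{e^{\kappa^2y+\Theta}}{\cosh\kappa x},\qquad \Theta\in\B,\quad\Theta_x\in\Sc .
\end{equation}

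\begin{lemma}\label{alt}
Either $\inf M_k>0$ for all $k\ge k_+$, or there is a bound state.
\end{lemma}
\begin{proof}
If the first alternative fails, Lemma \ref{jost} gives a largest $k\ge k_+$ with $\inf M_k=0$. Write $M=M_k$. By Lemma \ref{pos}, $M$ has a positive infimum on each half-plane $\{x\le R\}$. Therefore $a(k)=0$, and $M\to0$ uniformly as $x\to+\infty$.

For $R$ large, the functions $\zeta=1+1/x$ and $\zeta_\pm=e^{-2kx}(1\mp1/x)$ are positive on $x\ge R$ and satisfy
\[
\A\zeta\ge k/x^2,\qquad \A\zeta_+>0>\A\zeta_- .
\]
The following comparison principle holds there. Let $f$ be bounded with all its derivatives, with $\A f\le0$, $f\le0$ on $x=R$, and $f\to0$ uniformly as $x\to\infty$. Then $f\le0$. Indeed, suppose $\sigma=\sup f/\zeta>0$. After passing to translates, $\sigma\zeta-f$ attains the minimum value $0$ at an interior point, which contradicts $\A(\sigma\zeta-f)>0$.

Apply this principle to $M-C\zeta_+$ and to $C^{-1}\zeta_--M$, with $C$ large. It follows that $g=e^{2kx}M$ lies between two positive constants on $x\ge-1$. Since $g_y=g_{xx}-2kg_x+wg$, interior parabolic estimates bound all derivatives of $g$ on $x\ge0$.

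Now $\psi=e^{-kx+k^2y}g$, so the equation $L\psi=P(k)\psi$ gives
\begin{equation}\label{geq}
\big[P(\partial-k)-P(k)\big]g=f_0 ,
\end{equation}
where $f_0$ and its derivatives decay rapidly as $x\to+\infty$, uniformly in $y$. Average \eqref{geq} over $0\le x\le\ell$ and let $\ell\to\infty$. The terms containing derivatives of $g$ average to zero, while $g$ is bounded below. Hence $P(-k)=P(k)$, that is, $k=\kappa$. Equation \eqref{geq} becomes
\[
(\partial-2\kappa)(\partial+\beta-\kappa)g_x=f_0 .
\]
Let $f$ and $f_x$ be bounded on $x\ge0$, let $\lambda\in\R$, and let $(\partial-\lambda)f_x$ decay rapidly. Then $f_x$ decays rapidly. For $\lambda\ne0$ this follows by variation of constants. For $\lambda=0$, $f_x$ converges rapidly to a limit, which is zero because $f$ is bounded. Two applications of this fact show that $g_x$ decays rapidly, uniformly in $y$, and the same argument applies to its derivatives.

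Finally put $\Theta=\log\frac{M+g}2$. Since $M+g=M(1+e^{2\kappa x})=g(1+e^{-2\kappa x})$, the bounds for $M$ on $x\le0$ and for $g$ on $x\ge0$ give \eqref{bs}.
\end{proof}

\begin{proposition}\label{exist}
If $c>0$ and $w\not\equiv0$, there is a bound state.
\end{proposition}
\begin{proof}
The reflection $(w,z,\beta)\mapsto(w(-x,y),-z(-x,y),-\beta)$ preserves \eqref{S}. It changes $L$ into $-L$ and maps bound states to bound states. So one may assume $\beta\ge0$.

Suppose that there is no bound state. Lemma \ref{alt}, applied to the solution and to its reflection, gives two solutions of $\Hc\psi=L\psi=0$,
\[
\psi_\pm=e^{k_\pm x+k_\pm^2y}M_\pm,\qquad M_\pm\in\B,\quad\partial M_\pm\in\Sc,\quad\inf M_\pm>0 .
\]
Their Wronskian $W=\psi_-\partial\psi_+-\psi_+\partial\psi_-$ equals $e^{-\beta x+(\beta^2+2\kappa^2)y}Z$, where
\[
Z=(k_+-k_-)M_+M_-+M_-\partial M_+-M_+\partial M_- .
\]
Thus $Z\in\B$ and $Z_x\in\Sc$, and $Z$ has a positive infimum on $\{|x|\ge R\}$ for some $R$.

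Put $W_3=\psi_-\partial^3\psi_+-\psi_+\partial^3\psi_-$. The equations $\Hc\psi_\pm=0$ give $W_y+W_{xx}=2W_3+2wW$. The equations $L\psi_\pm=0$ give $W_3=-\beta W_x-(\frac32w-\kappa^2)W$. Together they yield
\begin{equation}\label{Z}
Z_y+Z_{xx}+wZ=0 .
\end{equation}

The next step is to show that $Z\ge0$, by the standard device of doubling the space variable. The ratio $f=\psi_-/\psi_+$ satisfies
\[
f_y=f_{xx}+2(\partial\log\psi_+)f_x,\qquad f_x=-W/\psi_+^2 .
\]
On $|x|\le R$ it is at most $Ce^{\theta y}$, where $\theta=k_-^2-k_+^2=\beta(k_+-k_-)\ge0$. If $Z(x_0,y_0)<0$ at some point, then
\[
\sigma=\sup\{f(x_2,y)-f(x_1,y):\ x_1\le x_2,\ y\le y_0\}>0 .
\]
Since $f_x<0$ for $|x|\ge R$, the supremum may be taken over $x_1,x_2\in[-R,R]$. So $\sigma$ is finite. It is attained if $\theta>0$, and it is attained after passing to translates if $\theta=0$.

As a function of $(x_1,x_2,y)$, the difference $f(x_2,y)-f(x_1,y)$ solves a heat equation with bounded drift and no zeroth order term. By the strong maximum principle, it equals $\sigma$ on the whole half-plane $x_1<x_2$ at the value of $y$ where the maximum occurs. This is impossible, because it vanishes for $x_1=x_2$. Hence $Z\ge0$.

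Lemma \ref{pos}, with $y$ reversed, now gives $\inf Z>0$. So $\omega=\log Z$ belongs to $\B$, with $\omega_x\in\Sc$, and \eqref{Z} becomes
\[
w=-\omega_y-\omega_{xx}-\omega_x^2 .
\]
Integrate over $[-\ell,\ell]\times[0,Y]$ and divide by $Y$. Letting $Y\to\infty$ and then $\ell\to\infty$ gives $m\le0$, which contradicts Lemma \ref{mass}.
\end{proof}

\begin{proposition}\label{rigid}
If $c=4\kappa^2>0$ and $w\not\equiv0$, then $w=2\kappa^2\sech^2\kappa(x-x_0)$ for some $x_0$, and $z=0$.
\end{proposition}
\begin{proof}
Let $\psi$ be a bound state. Put $V=\log\psi$ and $v=V_x=-\kappa\tanh\kappa x+\Theta_x$. The equation $\Hc\psi=0$ reads $w=V_y-v_x-v^2$. Substituting this into $L\psi=P(\kappa)\psi$ gives
\[
v_{xx}-2v^3+6vV_y-cv+4\beta V_y+3v_y+3z=4P(\kappa).
\]
Differentiate in $x$ and use $z_x=V_{yy}-v_{xy}-2vv_y$. The result is
\begin{equation}\label{mkp}
v_{xxx}+6(V_y-v^2)v_x-cv_x+4\beta v_y+3V_{yy}=0 .
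\end{equation}
The Darboux transforms $\tilde w=w+2v_x$ and $\tilde z=z+2v_y$ belong to $\Sc$, and $\tilde z_x=\tilde w_y$. Note that $\tilde w^2-w^2=4v_x(V_y-v^2)$. Replacing $(w,z)$ by $(\tilde w,\tilde z)$ therefore changes the left side of \eqref{S} by twice the $x$-derivative of the left side of \eqref{mkp}. So $(\tilde w,\tilde z)$ solves \eqref{S} with the same $c$ and $\beta$. Since $\tilde w=V_y+v_x-v^2$, the function $\chi=1/\psi$ satisfies
\begin{equation}\label{adj}
\chi_y+\chi_{xx}+\tilde w\chi=0 .
\end{equation}

Suppose $\tilde w\not\equiv0$. By Proposition \ref{exist}, it has a bound state $\tilde\psi=e^{\kappa^2y+\tilde\Theta}/\cosh\kappa x$. The product $\varrho=\tilde\psi\chi=e^{\tilde\Theta-\Theta}$ lies between two positive constants. By \eqref{adj} it satisfies $\varrho_y=J_x$, where
\[
J=\tilde\psi_x\chi-\tilde\psi\chi_x=\varrho\,\big(-2\kappa\tanh\kappa x+\Theta_x+\tilde\Theta_x\big).
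\]
For large $\ell$, the derivative $\frac d{dy}\int_{-\ell}^\ell\varrho\,dx=J(\ell,y)-J(-\ell,y)$ is below a negative constant for all $y$. This contradicts $\varrho>0$. Hence $\tilde w\equiv0$.

Thus $\chi$ is a positive solution of $\chi_y+\chi_{xx}=0$ on $\R^2$. By Widder's theorem \cite{widder}, every such solution has the form $\int e^{\lambda x-\lambda^2y}d\sigma(\lambda)$ with a nonnegative measure $\sigma$. By \eqref{bs}, $e^{\kappa^2y}\chi(0,y)$ is bounded for $y\in\R$, so $\sigma$ is supported in $\{\pm\kappa\}$. Both points carry mass, again by \eqref{bs}. Therefore $\chi=Ce^{-\kappa^2y}\cosh\kappa(x-x_0)$, and
\[
w=2(\log\chi)_{xx}=2\kappa^2\sech^2\kappa(x-x_0).
\]
Finally, $z_x=w_y=0$ and $z\in\Sc$ give $z=0$.
\end{proof}

In the original variables, Lemma \ref{mass} and Proposition \ref{rigid} give the following result.

\begin{theorem}\label{t2}
Let $0<\alpha\le1$, $p\ne0$ and $qr>0$, and let $u$ be a solution of \eqref{pkp} of the form \eqref{tw}. Assume either that $\frac pq(U_+-U_-)>0$, or that $u$ is not constant and $(\nu-rb^2)/q>0$. Then there are constants $\kappa>0$, $x_0$ and $u_*$ such that $\nu=4q\kappa^2+rb^2$ and
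\[
u(x,y,t)=u_*+\frac{12\kappa q}p\tanh\kappa\Big(x+by-\nu\frac{t^\alpha}\alpha-x_0\Big).
\]
\end{theorem}

Up to the constants $x_0$ and $u_*$, these are exactly the solutions found in \cite{koyunlu}, all of which satisfy $\frac pq(U_+-U_-)>0$.

The condition $qr>0$ cannot be dropped. For $qr<0$, the normalized equation has $-3z_y$ in place of $3z_y$. With $\beta=0$ it is solved by Zaitsev's waves \cite{zaitsev},
\[
\Phi=2\partial_x\log\Big(\cosh kx+\sqrt{1-k^4/l^2}\,\cos ly\Big),\qquad c=k^2+\frac{3l^2}{k^2},\qquad l>k^2>0 .
\]
They have $\Phi_x,\Phi_y\in\Sc$ and $m=4|k|>0$, but they depend on $y$.

\begin{corollary}
Let $W$ be a smooth solution on $\R^2$ of the good Boussinesq equation $W_{tt}=(W-W_{xx}-3W^2)_{xx}$. Suppose that $(x,t)\mapsto W(x+v_0t,t)$ belongs to $\Sc$ for some $|v_0|<1$. Then either $W=0$, or
\[
W=2\kappa^2\sech^2\kappa(x-v_0t-x_0),\qquad 4\kappa^2=1-v_0^2 .
\]
In particular, every time-periodic solution in $\Sc$ is stationary.
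\end{corollary}
\begin{proof}
Write $W(x,t)=w(x-v_0t,\sqrt3\,t)$. Integrating the equation in $x$ shows that $\int w\,dx$ is affine in $y$. It is bounded, hence constant, and so $z=\int_{-\infty}^xw_y$ belongs to $\Sc$. The pair $(w,z)$ solves \eqref{S} with $c=1-v_0^2$ and $4\beta=-2\sqrt3\,v_0$. Proposition \ref{rigid} applies.
\end{proof}

\section{Conclusion}
Two of the topological 1-solitons obtained by the hyperbolic tangent ansatz have been characterized without it. The fmEW kink is an orbitally stable solution of a globally well-posed flow on its whole finite energy class, although the dispersion relation is singular. For the KP-II sign, the fpKP kink is the only traveling front of its orientation that is rapidly localized near a line, and for the KP-I sign it is not.

Three questions are not settled here. They are the asymptotic stability of the fmEW kink, uniqueness in Theorem \ref{t1} without the condition on $D_t^\alpha u$, and the existence of fpKP fronts of the opposite orientation. By Lemma \ref{mass}, such fronts would need $(\nu-rb^2)/q\le0$.

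\begin{thebibliography}{99}\small
\bibitem{khalil} R. Khalil, M. Al Horani, A. Yousef, M. Sababheh, A new definition of fractional derivative, J. Comput. Appl. Math. 264 (2014), 65--70.
\bibitem{koyunlu} G. Koyunlu, Topological 1-soliton solutions to some conformable fractional partial differential equations, arXiv:1705.02041.
\bibitem{koyunlu2} G. Koyunlu, Traveling wave solutions to conformable time fractional RLW-class equations, arXiv:1705.06162.
\bibitem{islam} M. T. Islam, M. A. Akbar, M. A. K. Azad, Traveling wave solutions in closed form for some nonlinear fractional evolution equations related to conformable fractional derivative, AIMS Math. 3 (2018), 625--646.
\bibitem{anderson} D. R. Anderson, E. Camrud, D. J. Ulness, On the nature of the conformable derivative and its applications to physics, arXiv:1810.02005.
\bibitem{hpw} D. B. Henry, J. F. Perez, W. F. Wreszinski, Stability theory for solitary-wave solutions of scalar field equations, Comm. Math. Phys. 85 (1982), 351--361.
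\bibitem{kmm} M. Kowalczyk, Y. Martel, C. Mu\~noz, Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space, J. Amer. Math. Soc. 30 (2017), 769--798.
\bibitem{kimkwak} S. Kim, C. Kwak, Well-posedness issues for the generalized Benjamin--Bona--Mahony equation, arXiv:2603.21060.
\bibitem{dbs} A. de Bouard, J.-C. Saut, Solitary waves of generalized Kadomtsev--Petviashvili equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 211--236.
\bibitem{dbm} A. de Bouard, Y. Martel, Non existence of $L^2$-compact solutions of the Kadomtsev--Petviashvili II equation, Math. Ann. 328 (2004), 525--544.
\bibitem{mt} T. Mizumachi, N. Tzvetkov, Stability of the line soliton of the KP-II equation under periodic transverse perturbations, Math. Ann. 352 (2012), 659--690.
\bibitem{mizumachi} T. Mizumachi, Stability of line solitons for the KP-II equation in $\R^2$, Mem. Amer. Math. Soc. 238 (2015), no. 1125.
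\bibitem{pompili} L. Pompili, On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\R^2$, arXiv:2412.12530.
\bibitem{alegria} F. Alegr\'ia, G. Chen, C. Mu\~noz, F. Poblete, B. Tardy, On uniqueness of KP soliton structures, arXiv:2405.07125.
\bibitem{mpp} C. Mu\~noz, F. Poblete, J. C. Pozo, Scattering in the energy space for Boussinesq equations, arXiv:1707.02616.
\bibitem{maulen} C. Maul\'en, C. Mu\~noz, On asymptotic stability of stable Good Boussinesq solitary waves, arXiv:2501.13649.
\bibitem{bae} J. Bae, S. Cuccagna, D. Del Santo, M. Maeda, The asymptotic stability of the stable solitons of the generalized good Boussinesq equation, arXiv:2610.25939.
\bibitem{kpv} C. E. Kenig, G. Ponce, L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.
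\bibitem{zakharov} V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators, Sov. Phys. JETP 38 (1974), 108--110.
\bibitem{dtt} P. Deift, C. Tomei, E. Trubowitz, Inverse scattering and the Boussinesq equation, Comm. Pure Appl. Math. 35 (1982), 567--628.
\bibitem{matveev} V. B. Matveev, Darboux transformation and explicit solutions of the Kadomtcev--Petviaschvily equation, depending on functional parameters, Lett. Math. Phys. 3 (1979), 213--216.
\bibitem{widder} D. V. Widder, The role of the Appell transformation in the theory of heat conduction, Trans. Amer. Math. Soc. 109 (1963), 121--134.
\bibitem{zaitsev} A. A. Zaitsev, Formation of stationary nonlinear waves by superposition of solitons, Sov. Phys. Dokl. 28 (1983), 720--722.
\end{thebibliography}
\end{document}
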